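\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[english]{babel}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\liegl}{\mathfrak{gl}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\quadand}{\quad\text{and}\quad}
\newcommand{\quador}{\quad\text{or}\quad}

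\begin{document}

\title[Frobenius kernels in foliation rank one]
      {The structure of Frobenius kernels in foliation rank one: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"oer and Tziolas determined the Frobenius kernel of the automorphism group scheme
for proper integral schemes of foliation rank at most one, a class that contains the surfaces of general type.
We give a short proof of their theorem, which treats all characteristics $p>0$ at once
and consists of linear algebra inside the function field.
It needs neither twisted forms of the Witt algebra nor any classification of Lie algebras,
and it puts the vector fields into a normal form.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and a proper integral $k$-scheme $X$ with function field $K$.
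The global vector fields form a finite-dimensional \emph{restricted Lie algebra} $\lieh=H^0(X,\Theta_{X/k})$,
and knowing $\lieh$ amounts to knowing the \emph{Frobenius kernel} $H=\Aut_{X/k}[F]$.
Without further hypotheses nothing can be said: Brion and Schr\"oer \cite{BS} showed that
every finite-dimensional restricted Lie algebra arises from some $X$.

The rational functions killed by all members of $\lieh$ form a subfield $E\subset K$, the function field of the quotient $X/H$.
Its degree is $[K:E]=p^r$, and Schr\"oer and Tziolas \cite{ST} call the exponent $r$ the \emph{foliation rank}.
The purpose of this note is to give an elementary proof for their main result (\cite{ST}, Theorem 12.1):

\begin{maintheorem}
(See Thm.\ \ref{structure})
If $X$ has foliation rank $r\leq 1$, then $\Aut_{X/k}[F]\simeq G[F]$, where $G$ is
$$
\SL_2\quador \GG_a^{\oplus n}\quador \GG_a^{\oplus n}\rtimes\GG_m,
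$$
with $n\geq 0$, and $\GG_m$ acting by scalar multiplication.
\end{maintheorem}

The original proof, which is the only one we know of, places $\lieh$ inside $\Der_E(K)$,
a twisted form of the Witt algebra over $E$. It analyzes the automorphism group scheme of $E\subset K$ and the effect of twisting,
obtains the possible subalgebras from a result of Premet and Stewart (\cite{PS}, Lemma 2.2),
and finally returns from $E$ to $k$ with the help of toral ranks.

Our argument never extends scalars. Its source of rigidity is that $K$ is a field:
\emph{the powers of a non-constant function are linearly independent over $k$}, so they cannot stay in a finite-dimensional space.
For abelian $\lieh$ this settles the matter in a few lines. Otherwise it produces a function $t$ and a vector field $\partial$ with
$\partial(t)=1$ and $\partial,t\partial\in\lieh$. Decomposing $\lieh$ into eigenspaces for $t\partial$, one then reads off the following:

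\begin{maintheorem}
(See Thm.\ \ref{normal form})
If $r=1$ and $\lieh$ is non-abelian, then
$$
\lieh=A\partial\oplus kt\partial\quador \lieh=k\partial\oplus kt\partial\oplus kt^2\partial,
$$
where $A\subset E$ is a $k$-vector subspace, and the second form requires $p\geq 3$.
\end{maintheorem}

This is an analogue of Lie's description of the finite-dimensional Lie algebras of vector fields on the line,
and the degree-raising bracket that ends our proof is borrowed from that classical setting (see \cite{Draisma}, Example 1.3).
In characteristic zero, Arzhantsev, Makedonskii and Petravchuk (\cite{AMP}, Theorem 1) obtained the corresponding trichotomy for
polynomial vector fields of rank one, and gave the above algebras as examples; compare \cite{MP}, Lemma 2 for rational coefficients.
They observe that centralizers are abelian, and then apply Levi decomposition and root systems.
In arbitrary characteristic, Benkart and Isaacs \cite{BI} studied Lie algebras with nilpotent centralizers,
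but that class contains the Witt algebra, which has to be excluded here.
Two of our devices also occur in \cite{ST}: iterating the $p$-map to show that a function is constant (Lemma 11.2),
and decomposing under a multiplicative vector (Proposition 11.7).
None of these results is used below. We only quote the standard dictionary between group schemes and restricted Lie algebras.

\medskip
Section \ref{Derivations} treats the abelian case and constructs the pair $(\partial,t)$.
The normal form is established in Section \ref{Normal forms}.
Section \ref{Kernels} translates it into the statement on group schemes, and
Section \ref{Examples} illustrates the proof with two examples.

\section{Derivations of rank one}
\label{Derivations}

In this section and the next, $k$ is algebraically closed of characteristic $p>0$, and $k\subset K$ is an arbitrary field extension.
Let $\lieh\subset\Der_k(K)$ be a finite-dimensional $k$-vector subspace that is stable under commutators and $p$-th powers.
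We assume that $\lieh$ has \emph{rank one}, meaning that $\lieh\neq 0$ and any two of its members are linearly dependent over $K$.
All non-zero members of $\lieh$ then have the same kernel $E$, which is a subfield of $K$ containing $k$.

Choose some non-zero $D\in\lieh$, and write
$$
\lieh=V\cdot D,\quad\text{where}\quad V=\{f\in K\mid fD\in\lieh\}.
$$
This $V$ is a finite-dimensional $k$-vector space containing $1$. We have $[fD,gD]=\{f,g\}D$ with
$$
\{f,g\}=fD(g)-gD(f),
$$
so $V$ is stable under this bracket. Since $\{1,g\}=D(g)$, the derivation $D$ restricts to an endomorphism of $V$,
which vanishes if and only if $\lieh$ is abelian.

\begin{lemma}
\label{powers}
If $u\in K$ satisfies $u^n\in V$ for infinitely many $n\geq 0$, then $u\in k$.
\end{lemma}

\begin{proof}
These powers are linearly dependent over $k$. So $u$ is algebraic over $k$, which is algebraically closed.
\end{proof}

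As in \cite{ST}, the symbol $k^n$ stands for the $n$-dimensional restricted Lie algebra whose bracket and $p$-map are zero,
and $\liegl_1(k)=ke$ has $e^{[p]}=e$. In the semidirect product $k^n\rtimes\liegl_1(k)$ we have $[e,v]=v$ for all $v\in k^n$.

\begin{proposition}
\label{abelian}
If $\lieh$ is abelian, it is isomorphic to $k^n$ or $\liegl_1(k)$.
\end{proposition}

\begin{proof}
Here $V\subset E$. Write $D^p=\lambda D$ with $\lambda\in V$. Since $D$ is $E$-linear, we have $(aD)^p=\lambda a^pD$ for all $a\in V$.
If $\lambda=0$, the $p$-map vanishes and $\lieh\simeq k^n$.

Suppose $\lambda\neq 0$. The space $V$ is stable under $a\mapsto \lambda a^p$. Starting with $a=1$, we see that it contains
$\lambda,\lambda^{1+p},\lambda^{1+p+p^2},\ldots$, so $\lambda\in k^\times$ by Lemma \ref{powers}.
Hence $V$ is stable under $a\mapsto a^p$, and the lemma gives $V=k$.
Choose $\mu\in k$ with $\mu^{p-1}\lambda=1$. Then $e=\mu D$ is a basis of $\lieh$ with $e^p=e$.
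\end{proof}

In the remaining case, $\lieh$ singles out a coordinate:

\begin{proposition}
\label{coordinate}
If $\lieh$ is non-abelian, there are $\partial\in\lieh$ and $t\in K$ with $\partial(t)=1$ and $t\partial\in\lieh$.
\end{proposition}

\begin{proof}
Suppose first that $D(f)=\lambda f$ for some non-zero $f\in V$ and $\lambda\in k^\times$.
Set $\partial=fD$ and $t=-1/(\lambda f)$. Then $D(t)=1/f$, so $\partial(t)=1$, and $t\partial=-\lambda^{-1}D$ lies in $\lieh$.

Otherwise the non-zero endomorphism $D|V$ is nilpotent. So there is some $f\in V$ such that $u=D(f)$ is non-zero and $D(u)=0$.
From $\{u^n,f\}=u^{n+1}$ we see that $V$ contains all powers of $u$, whence $u\in k^\times$ by Lemma \ref{powers}.
Now take $\partial=D$ and $t=f/u$.
\end{proof}

\section{Normal forms}
\label{Normal forms}

We retain the assumptions on $\lieh\subset\Der_k(K)$, and come to the central step.

\begin{theorem}
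\label{normal form}
Suppose that $\lieh$ is non-abelian, and choose $\partial$ and $t$ as in Proposition \ref{coordinate}. Then one of the following holds:
\begin{enumerate}
\item $\lieh=A\partial\oplus kt\partial$ for some $k$-vector subspace $A\subset E$ containing $1$.
\item $\lieh=k\partial\oplus kt\partial\oplus kt^2\partial$, and $p\geq 3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Form $V$ and its bracket with respect to $D=\partial$, so that $1,t\in V$.
The derivation $\partial^p\in\lieh$ is a $K$-multiple of $\partial$ and kills $t$, hence $\partial^p=0$. It follows that
$$
K=E+Et+\ldots+Et^{p-1}.
$$
Indeed, if $\partial^{i+1}(f)=0$ with $0\leq i\leq p-1$, then $a=\partial^i(f)/i!$ lies in $E$ and $\partial^i(f-at^i)=0$,
so induction on $i$ applies.

The $k$-linear map $f\mapsto\{t,f\}$ acts on $Et^i$ as the scalar $i-1$. These $p$ scalars are distinct, and the map preserves $V$. Therefore
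$$
V=A_0\oplus A_1t\oplus\ldots\oplus A_{p-1}t^{p-1}
$$
for certain $k$-vector subspaces $A_i\subset E$, where $A_0$ and $A_1$ contain $1$.
For $a,b\in E$ we have $\{a,bt^i\}=iabt^{i-1}$, and thus
\begin{equation}
\label{products}
A_0\cdot A_i\subset A_{i-1}\qquad (1\leq i\leq p-1).
\end{equation}
The case $i=1$ shows that all powers of each $b\in A_1$ lie in $A_0\subset V$. So $A_1=k$, by Lemma \ref{powers}.
Since $1\in A_0$, we also get $A_i\subset A_{i-1}$. Hence
$$
V=A_0\oplus kt\oplus\ldots\oplus kt^d
$$
for some $1\leq d\leq p-1$. If $d=1$ we are in case (1).

Suppose $d\geq 2$, which forces $p\geq 3$. Then \eqref{products} with $i=2$ gives $A_0=k$,
so $V$ consists of the polynomials in $t$ of degree at most $d$ with coefficients in $k$. It contains
$$
\{t^2,t^d\}=(d-2)t^{d+1}.
$$
But $t\notin k$ is transcendental over $k$, so $t^{d+1}\notin V$. Thus $p$ divides $d-2$. This means $d=2$, and we are in case (2).
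\end{proof}

\begin{corollary}
\label{algebras}
As a restricted Lie algebra, $\lieh$ is isomorphic to $k^n$ or $k^n\rtimes\liegl_1(k)$ for some $n\geq 0$, or else $p\geq 3$ and
$\lieh\simeq\liesl_2(k)$.
\end{corollary}

\begin{proof}
The abelian case is Proposition \ref{abelian}.
In case (1) of the theorem, $A\partial$ is abelian of dimension $n\geq 1$, and $e=-t\partial$ satisfies $[e,a\partial]=a\partial$ for all $a\in A$.
In case (2), the basis $x=t^2\partial$, $h=2t\partial$, $y=-\partial$ satisfies
$$
[h,x]=2x,\quad [h,y]=-2y\quadand [x,y]=h.
$$
So the underlying Lie algebra of $\lieh$ is isomorphic to that of $k^n\rtimes\liegl_1(k)$ with $n\geq 1$, or of $\liesl_2(k)$ with $p\geq 3$.
Both have trivial center. Hence $z^{[p]}$ is determined by the identity $\ad_{z^{[p]}}=(\ad_z)^p$,
and the isomorphism automatically respects the $p$-maps.
\end{proof}

\section{Frobenius kernels}
\label{Kernels}

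Let $X$ be a proper integral scheme, or a proper integral algebraic space, over our algebraically closed field $k$, and let $K$ be its function field.
Two standard facts connect the preceding sections with group schemes.
First, $\Aut_{X/k}$ is a group scheme locally of finite type, whose restricted Lie algebra is the finite-dimensional space
$\lieh=H^0(X,\Theta_{X/k})$ of $k$-derivations of $\O_X$ (\cite{MO}; for algebraic spaces, representability follows from \cite{Artin}, Theorem 6.1).
Second, $G\mapsto\Lie(G)$ is an equivalence from the finite group schemes killed by the relative Frobenius
to the finite-dimensional restricted Lie algebras, and $\Lie(G[F])=\Lie(G)$ for every group scheme $G$ locally of finite type
(\cite{DG}, Chapter II, \S7).

Since $X$ is integral, a section of $\Theta_{X/k}=\uHom(\Omega^1_{X/k},\O_X)$ that vanishes generically is zero.
We may therefore regard $\lieh$ as a restricted subalgebra of $\Der_k(K)$.
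The foliation rank is defined by $[K:E]=p^r$, where $E\subset K$ is the common kernel of the members of $\lieh$.

\begin{theorem}
\label{structure}
If $X$ has foliation rank $r\leq 1$, then $\Aut_{X/k}[F]\simeq G[F]$, where $G$ is
$\SL_2$ or $\GG_a^{\oplus n}$ or $\GG_a^{\oplus n}\rtimes\GG_m$, with $n\geq 0$.
\end{theorem}

\begin{proof}
If $r=0$ then $\lieh=0$, and we take the trivial group $G=\GG_a^{\oplus 0}$.
If $r=1$ then $\lieh\neq 0$, and the extension $E\subset K$ has prime degree, so $K=E(s)$ for some $s$.
A derivation that kills $E$ is determined by its value at $s$. Hence $\lieh$ has rank one, and Corollary \ref{algebras} applies.
The algebras $\liesl_2(k)$, $k^n$ and $k^n\rtimes\liegl_1(k)$ are the restricted Lie algebras of the three groups $G$ in the assertion.
So $\Aut_{X/k}[F]$ and one of the $G[F]$ have isomorphic restricted Lie algebras, and are therefore isomorphic.
\end{proof}

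The hypothesis on $r$ served only to ensure that any two vector fields are dependent over $K$.
With the wedge product argument of \cite{ST}, Proposition 6.5 we thus recover the application to surfaces (\cite{ST}, Corollary 12.2),
without appeal to the Jacobson Correspondence:

\begin{corollary}
\label{surfaces}
The conclusion of Theorem \ref{structure} holds for every proper normal surface $X$ with $h^0(\omega_X^\vee)=0$.
\end{corollary}

\begin{proof}
The smooth locus $U\subset X$ has finite complement. For $D,D'\in\lieh$, the product $D\wedge D'$ is a section of $\omega_X^\vee$ over $U$.
This sheaf is reflexive, so the section extends to $X$, and hence is zero.
Thus $\lieh$ vanishes or has rank one, and we conclude as above.
\end{proof}

\section{Examples}
\label{Examples}

The projective line $X=\PP^1$, with coordinate $t$ and $\partial=d/dt$, exhibits both normal forms.
Here $E=k(t^p)$, and $\lieh$ has the basis $\partial,t\partial,t^2\partial$.
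For $p\geq 3$ this is case (2) of Theorem \ref{normal form}. For $p=2$ the function $t^2$ lies in $E$,
so we are in case (1) with $A=k\oplus kt^2$, and the Frobenius kernel is $\alpha_2^{\oplus 2}\rtimes\mu_2$.
Surfaces of general type realizing $k^n$ and $k^n\rtimes\liegl_1(k)$ for suitable $n$ are constructed in \cite{ST}, Section 14,
and singular ones realizing $\liesl_2(k)$ in \cite{ST2}.

The Witt algebra shows why $K$ has to be a field. For $p\geq 5$, replace $K$ by the ring $k[t]/(t^p)$, and let $\lieh$ consist of all its $k$-derivations.
Then $V=k\oplus kt\oplus\ldots\oplus kt^{p-1}$, as in the proof of Theorem \ref{normal form} with $d=p-1$.
Only the last step fails, because $\{t^2,t^{p-1}\}=-3t^p$ is now zero.
In a field, $t^p$ is transcendental over $k$, and this single bracket rules out the Witt algebra.

\end{document}
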